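\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\DeclareMathOperator\inter{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Shorter Route to More Valuable Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whitmeyer shows that three properties of a change to a decision problem are equivalent: it adds a convex function to the value function, it never leads to strictly less information acquisition, and it raises the value of every experiment. We prove this by one cycle of three short implications. The main step turns any experiment that loses value into a single explicit cost function, under which the agent learns before the change and learns nothing after it. We also give a direct proof of his geometric criterion for adding one action.
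\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} D81; D83

\section{Introduction}

An agent can display her appetite for information in two ways. She can name the price she would pay for a given experiment, or she can choose how much to learn when learning is costly. Do the two rank decision problems alike? The main theorem of \citet[Theorem 3.1]{whitmeyer} says that they do, and that both rankings are governed by the \textbf{convexity} of the difference of the value functions.

The original proof compares each notion with convexity separately, which takes four lemmas. For necessity, it moves a violation of convexity into the interior of the simplex, introduces a family of costs indexed by $\varepsilon$, and argues that the violation survives when $\varepsilon$ is small enough.

We instead pass directly from one economic notion to the other. Suppose an experiment loses $g>0$ in value when the decision problem changes. Charge for every experiment its value in the new problem, plus $g$ times the variance of the posterior. In the new problem, learning is then a sure loss. In the old problem, the experiment we started with is profitable, because \emph{the variance of a posterior is less than one}.

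This observation closes a cycle. One of the four implications is no longer needed, and neither is the small-parameter argument. The original proof is not long, and we retain its exchange argument and its idea of building the value function into the cost. The contribution is the shorter route and the explicit cost that it uses. The whole proof is in \S\ref{main}. In \S\ref{one}, we treat the addition of one action.

\subsection{Motivating Example}

An agent earns $1$ for correctly guessing which of two equally likely states has occurred, and $0$ otherwise. Learning the state is worth $1/2$ to her. Now let her also opt out for a sure $3/4$. Learning the state is then worth $1/4$, so $g=1/4$.

The fully informative posterior has total variance $1/2$, so our cost for it is $1/4+(1/4)(1/2)=3/8$. Without the safe option, she nets $1/8$ by buying it, so she certainly learns something. With the safe option, every informative experiment costs more than it is worth.

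\section{The Model}

The set of states $\Theta$ is finite. Let $\Delta$ be the simplex of beliefs and $\inter\Delta$ the set of those with full support. The \emph{Initial Decision Problem} $\mathcal D$ consists of a nonempty compact action set $A$ and a continuous utility $u$. Its value function,
\[V(\mu)=\max_{a\in A}\mathbb E_\mu u(a,\theta),\]
is convex and continuous. The \emph{Transformed Decision Problem} $\hat{\mathcal D}$ is another such problem on $\Theta$, with value function $\hat V$. We write $W=\hat V-V$.

Given a prior $\mu_0\in\inter\Delta$, an experiment is an element $\Phi$ of $\mathcal F(\mu_0)$, the set of distributions on $\Delta$ with mean $\mu_0$. The uninformative experiment is the point mass $\delta$ at $\mu_0$. We call $\Psi$ a \emph{Mean-Preserving Contraction} (MPC) of $\Phi$ if $\mathbb E_\Psi f\le\mathbb E_\Phi f$ for every convex $f\colon\Delta\to\mathbb R$.\footnote{These expectations exist. A real convex function on $\Delta$ is bounded, and it is Borel because it is continuous on the relative interior of each face.} The contraction is \emph{Strict} if $\Phi$ is not also an MPC of $\Psi$. Define
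\[J_f(\Phi)=\mathbb E_\Phi f-f(\mu_0),\]
which is linear in $f$. The value of $\Phi$ is $J_V(\Phi)$ in $\mathcal D$ and $J_{\hat V}(\Phi)$ in $\hat{\mathcal D}$.

\begin{definition}[Exogenous Information]
The transformation \emph{Generates a Greater Value for Information} if $J_{\hat V}(\Phi)\ge J_V(\Phi)$, that is, $J_W(\Phi)\ge0$, for all $\mu_0\in\inter\Delta$ and $\Phi\in\mathcal F(\mu_0)$.
\end{definition}

A uniformly posterior-separable (UPS) cost is a functional $J_c$ with $c\colon\Delta\to\mathbb R$ strictly convex. Up to additive constants, an agent facing this cost solves
\begin{align}
&\max_{\Phi\in\mathcal F(\mu_0)}J_{V-c}(\Phi)\quad\text{in }\mathcal D,\label{old}\\
&\max_{\Phi\in\mathcal F(\mu_0)}J_{\hat V-c}(\Phi)\quad\text{in }\hat{\mathcal D}.\label{new}
\end{align}
If $c$ is continuous, both maxima are attained, since the objectives are weakly continuous and $\mathcal F(\mu_0)$ is weakly compact.\footnote{It is a closed subset of the probability measures on a compact metric space, and these form a weakly compact set \citep[Theorem 15.11]{ab}.}

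\begin{definition}[Endogenous Information]\label{endo}
The transformation \emph{Does Not Generate Less Information Acquisition} if the following holds for every prior $\mu_0\in\inter\Delta$ and every UPS cost at which the maximum in \eqref{new} is attained: for each solution $\Phi^*$ of \eqref{old}, some solution of \eqref{new} is not a strict MPC of $\Phi^*$.
\end{definition}

Attainment in \eqref{new} is implicit in \citet{whitmeyer}, whose proof selects a maximizer. It is automatic for continuous $c$, and Appendix \ref{attain} shows that it cannot be dispensed with otherwise.

\section{One Cycle of Implications}\label{main}

\begin{theorem}[Whitmeyer]\label{thm}
For any $\mathcal D$ and $\hat{\mathcal D}$, these statements are equivalent:
\begin{enumerate}[label={(\roman*)},noitemsep,topsep=2pt]
\item $W=\hat V-V$ is convex.
\item The transformation does not generate less information acquisition.
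\item The transformation generates a greater value for information.
\end{enumerate}
\end{theorem}

First, convexity lets the agent keep her old experiment whenever a less informative one is optimal.

\begin{lemma}\label{first}
(i) implies (ii).
\end{lemma}
\begin{proof}
Let $\Phi^*$ solve \eqref{old} and $\Psi$ solve \eqref{new}. If $\Psi$ is not an MPC of $\Phi^*$, it is the required solution. If it is, add $J_W(\Phi^*)\ge J_W(\Psi)$ to $J_{V-c}(\Phi^*)\ge J_{V-c}(\Psi)$. The sum shows that $\Phi^*$ solves \eqref{new}, and $\Phi^*$ is not a strict MPC of itself.
\end{proof}

This is the exchange argument of \citet[Lemma 3.3]{whitmeyer}, stated directly. He traces the result to \citet[Proposition 2]{clr}.

Second, we link the two economic notions. Let $q(\mu)=\|\mu\|^2$, using the Euclidean norm on $\mathbb R^\Theta$. Then $J_q(\Phi)=\mathbb E_\Phi\|\mu-\mu_0\|^2$ is the variance of the posterior. As $0<q\le1$ on $\Delta$,
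\begin{equation}\label{var}
0<J_q(\Phi)<1\qquad\text{for every }\Phi\in\mathcal F(\mu_0)\setminus\{\delta\}.
\end{equation}

\begin{lemma}\label{second}
(ii) implies (iii).
\end{lemma}
\begin{proof}
Suppose $J_W(\Phi)=-g<0$ for some $\mu_0\in\inter\Delta$ and $\Phi\in\mathcal F(\mu_0)$. Take the continuous, strictly convex function
\[c=\hat V+gq.\]
The objective in \eqref{new} is $-gJ_q$, so $\delta$ is its only solution. In \eqref{old}, $\delta$ earns $0$ while $\Phi$ earns $g-gJ_q(\Phi)>0$, so \eqref{old} has a solution $\Phi^*\ne\delta$. By Jensen's inequality $\delta$ is an MPC of $\Phi^*$, and it is a strict one because $J_q(\Phi^*)>0$. Thus (ii) fails.
\end{proof}

The closest antecedents are the proofs of Lemma 3.4 and Theorem 5.4 in \citet{whitmeyer}. Both use costs $\hat V+\varepsilon\rho$, with $\rho$ an unspecified strictly convex function and $\varepsilon$ sufficiently small. The bound \eqref{var} lets us read the cost off the offending experiment.

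Third, binary experiments return us to the definition of convexity.

\begin{lemma}\label{third}
(iii) implies (i).
\end{lemma}
\begin{proof}
If $\Phi$ puts weights $\lambda$ and $1-\lambda$ on $\mu,\mu'\in\inter\Delta$, its mean is interior and $J_W(\Phi)\ge0$ reads
\[\lambda W(\mu)+(1-\lambda)W(\mu')\ge W\bigl(\lambda\mu+(1-\lambda)\mu'\bigr).\]
Continuity extends this inequality to all $\mu,\mu'\in\Delta$.
\end{proof}

This last step is the standard converse of Jensen's inequality. The three lemmas prove Theorem \ref{thm}.

\section{Adding One Action}\label{one}

The second equivalence in \citet[Theorem 4.1]{whitmeyer} concerns an agent who keeps her utility and gains one action $\hat a$. It has a short proof that does not use polyhedral subdivisions.

Write $\ell_a(\mu)=\mathbb E_\mu u(a,\theta)$ and $\ell=\ell_{\hat a}$, and let $Q=\{\mu\in\Delta:\ell(\mu)\ge V(\mu)\}$. Then $W=\ell-V$ on $Q$ and $W=0$ elsewhere. If $\ell\le V$ everywhere, then $W=0$ and (i)--(iii) hold trivially. So assume that $\hat a$ is \emph{Undominated}: $\ell>V$ at some belief.

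We call $\hat a$ \emph{Refining} if a single $a\in A$ is optimal in $\mathcal D$ throughout $Q$. For finite $A$, with payoff-equivalent actions identified, this is Whitmeyer's condition that $Q$ lie in one cell of the subdivision induced by $V$. Our proof allows any compact $A$.

\begin{theorem}[Whitmeyer]
Adding an undominated action $\hat a$ yields (i)--(iii) if and only if $\hat a$ is refining.
\end{theorem}
\begin{proof}
By Theorem \ref{thm}, it suffices to consider (i). By continuity, there is an $x\in\inter\Delta$ with $\ell(x)>V(x)$, and $Q$ contains a neighborhood of $x$ in $\Delta$.

Suppose $W$ is convex, and let $a\in A$ be optimal in $\mathcal D$ at $x$. The concave function $h=\ell-\ell_a-W$ equals $V-\ell_a\ge0$ on $Q$, and $h(x)=0$. For any $y\in Q$, write $x=\lambda y+(1-\lambda)z$ with $\lambda\in(0,1)$ and $z\in Q$ near $x$. Then $0\ge\lambda h(y)+(1-\lambda)h(z)$, which forces $h(y)=0$. Hence $V=\ell_a$ on $Q$.

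Conversely, suppose $V=\ell_a$ on $Q$, and take $y\notin Q$. Some $z$ strictly between $x$ and $y$ has $\ell(z)=V(z)$, so $z\in Q$. The affine function $\ell-\ell_a$ is positive at $x$ and zero at $z$, hence negative at $y$. Therefore $W=\max\{\ell-\ell_a,0\}$ both on and off $Q$, and $W$ is convex.
\end{proof}

The final formula comes from the proof of Lemma 4.2 in \citet{whitmeyer}, where it is derived on one cell and then asserted on the whole simplex. The intermediate-value step above justifies that extension.

\section{Related Work \& Discussion}

The equivalence of (i) and (iii) is old. \citet{delara26} traces it to \citet[Proposition 0]{jo}, and it is also noted by \citet{clr} and \citet{denti}. \citet{delara25,delara26} builds on it to show that information becomes more valuable exactly when a parallel decision problem is added. Sharper consequences of (i) for optimal experiments appear in \citet{yoder} and \citet{denti}. \citet{cs} study analogous comparative statics in persuasion, and \citet{ms} develop the general theory.

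The only earlier proof of the full three-way equivalence that we know is Whitmeyer's. Its exogenous half can be shortened to Jensen's inequality and its converse, as in \citet{delara26}. That version still has four implications and the small-parameter argument. The cycle has three, and its only approximation is the passage to the boundary in Lemma \ref{third}.

Two further facts come at no cost. The proof of Lemma \ref{second} never changes the prior, so it gives the fixed-prior Corollary 5.5 of \citet{whitmeyer}, which is obtained there through a convex envelope and a supporting hyperplane. Moreover, Lemma \ref{second} uses only a continuous UPS cost, while Lemma \ref{first} applies to any additive cost. Theorem \ref{thm} therefore holds when Definition \ref{endo} ranges over any class of real-valued cost functionals that contains the continuous UPS ones.

\appendix
\section{Why Attainment Is Needed}\label{attain}

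This example plays no part in the proofs. Take two states, identify beliefs with $\mu\in[0,1]$, and let $\mu_0=1/2$. Set
\[V=0,\qquad \hat V(\mu)=|2\mu-1|,\qquad c(\mu)=(\mu-1/2)^2+\mathbf 1_{\{0,1\}}(\mu).\]
Then $W$ is convex, $c$ is strictly convex, and $\delta$ solves \eqref{old}.

With $t=|\mu-1/2|$, the function $\hat V-c$ equals $2t-t^2<3/4$ for $t<1/2$, and $-1/4$ for $t=1/2$. Every experiment thus earns less than $3/4$ in \eqref{new}, while symmetric binary experiments approach $3/4$. Problem \eqref{new} has no solution, so without the attainment clause (i) would hold and (ii) would fail.

\end{document}
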